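\documentclass[11pt,fleqn]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),itemsep=0pt,topsep=2pt}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\head}[1]{\par\medskip\noindent{\bfseries #1}}
\newcommand{\step}[1]{\par\smallskip\noindent{\itshape #1}}

\title{\sffamily Expected Determinants Applied to the Spectrum of\\
Large Dimensional Sample Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Silverstein and Combettes based a method for counting the sources seen
by a large sensor array on the following theorem: the eigenvalue
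distribution of the sample covariance matrix $\widehat R$ is close to a
nonrandom law, which depends only on the spectrum of the true covariance
matrix $R$ and on the ratio of sensors to samples. An elementary,
self-contained proof is given. The law of the sample is weighted by
$\det(I+t\widehat R)$. The weighted problem reduces to estimating the
size of a random subset, and the weight is then removed one sample at a
time. The argument needs no graph counting, no approximate resolvent
equation, and no truncation of $R$. It uses only two moments of the
data, and its error bound is independent of $R$ and of the sample size.
\end{abstract}

\section{Introduction}

When $p$ sensors receive $q<p$ signals in white noise, the number $q$
can be read from the spectrum of the covariance matrix $R$ of the data.
What is observed, however, is the sample covariance matrix $\widehat R$
of $n$ snapshots, and the two spectra differ markedly when $n$ is
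comparable to $p$. The main theorem of Silverstein and Combettes
\cite[Theorem~3]{SC} asserts that this difference is predictable: the
eigenvalues of $\widehat R$ follow the Mar\v{c}enko--Pastur law
\cite{MP} associated with $p/n$ and the spectrum of $R$.

The proof in \cite{SC} is a reduction to the limit theorem of Yin
\cite{Yin}, which is obtained by the method of moments and contains the
difficulty. Later proofs of that limit theorem and of its extensions,
such as \cite{BZ,Sil}, use the resolvent. On that route one reduces to a
bounded $R$, derives an approximate equation for the Stieltjes
transform, controls its error terms, and shows that approximate
solutions approach the exact one. The shortest version known to us is
that of Yaskov \cite{Yas16}, which treats $R=I$. For general $R$, Yaskov
\cite{Yas14} gives a replacement argument which leads back to the
Gaussian case, where the limit theorem is then quoted.

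Our purpose is to replace this machinery by an exact computation. The
expected value of $\det(I+t\widehat R)$ is an explicit polynomial which
does not depend on the law of the entries. Three observations then
suffice. Under the law weighted by this determinant, the resolvent trace
is governed by the size of a random subset of $\{1,\ldots,p\}$. By
monotonicity alone, that size is close to the solution of the
Mar\v{c}enko--Pastur equation. Finally, the martingale increments of the
weight are centered quadratic forms, and they are small because a
certain polynomial has nonnegative coefficients. Concentration,
independence from the law of the entries, and identification of the
limit all come out of one inequality, Theorem~1 below.

Several ingredients are borrowed. The formula for expected determinants
is a case of that of Marcus, Spielman, and Srivastava \cite{MSS}. The
closest idea is that of Derezi\'nski, Liang, and Mahoney \cite{DLM}, who
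weight a sample by a determinant to obtain exact formulas in regression.
They point out that the weight should be harmless in high dimension, and
they confirm this for the mean squared error when the entries are
sub-Gaussian and $R$ is well conditioned. Martingales which reveal one
sample at a time are applied to resolvents, with dimension-free results,
in \cite{Cheng,CM}. Our treatment of the random subset is in the spirit
of Chatterjee's derivation of mean field equations \cite{Cha}, and
Lemma~1 is a case of an inequality in \cite{Yas14}. What we have not
found elsewhere is the direct removal of the weight (Step~3 in the proof
of Theorem~1) and the resulting proof of the limit theorem.

Section~\ref{sec:2} states the inequality and its consequences for
random matrices. Section~\ref{sec:3} gives the theorem of \cite{SC} in a
precise and uniform form, and Section~\ref{sec:4} concludes. The proofs
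are collected in the Appendix (Section~\ref{sec:5}).

\section{Spectral Theory of Sample Covariance Matrices}
\label{sec:2}

A real or complex random variable (r.v.) $\xi$ is called standardized if
$\EE\xi=0$ and $\EE|\xi|^2=1$. All distribution functions (d.f.'s) are
carried by $[0,+\infty[$, and $\Rightarrow$ stands for weak convergence.
The empirical d.f. of the eigenvalues of a matrix $M$ is written $F^M$,
the spectral norm of $M$ is written $\|M\|$, and its adjugate is written
$\adj M$. With a d.f. $G$ we associate the transform\footnote{The
function $1-L_G$ is the $\eta$-transform of \cite{TV}.}
\begin{equation}
L_G(t)=\int\frac{tx}{1+tx}\,dG(x),\qquad t\geq0 .
\end{equation}
It is continuous and nondecreasing, with $L_G(0)=0$ and
$L_G(+\infty)=1-G(0)$. Given $y>0$, a d.f. $H$, and $t\geq0$, the
Mar\v{c}enko--Pastur equation can be written as
\begin{equation}
\label{mp}
\ell=L_H\big(t(1-y\ell)\big),\qquad 0\leq\ell\leq1/y .
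\end{equation}
The right-hand side is continuous and nonincreasing in $\ell$, and it
vanishes at $1/y$. Hence there is exactly one solution, which we denote
by $\ell_{y,H}(t)$.

\head{Theorem 1.}
Let $D$ be any $p\times d$ complex matrix and let $V$ be a $d\times n$
matrix of independent copies of a standardized r.v. $\xi$. Put $R=DD^*$
and $\widehat R=(1/n)DVV^*D^*$. Then, for every $t>0$,
\begin{equation}
\label{main}
\EE\big|L_{F^{\widehat R}}(t)-\ell_{p/n,F^R}(t)\big|\leq
\delta_p:=\inf_{b>0}\Big(2\,\EE\big(|\xi|^21_{\{|\xi|>b\}}\big)
+\frac{2b+4}{\sqrt p}\Big).
\end{equation}

Note that $\delta_p\to0$ as $p\to+\infty$, and that $\delta_p$ does not
involve $n$, $d$, $D$, or $t$. The next statement gathers known facts
about the limit law, which we also prove. Its last part shows that
\eqref{mp} describes the law that \cite{SC,Yin} define through moments.

\head{Proposition 1.}
Let $y>0$ and let $H$ be a d.f.
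\begin{enumerate}
\item There is a unique d.f. $F=F_{y,H}$ such that $L_F=\ell_{y,H}$.
\item If $0<x_1<x_2$, then
$F(x_2)-F(x_1)\leq\pi^{-1}(1+1/y)\log(x_2/x_1)$.
\item If $H$ has finite moments $(\mu_k)_{k\geq1}$, then $F$ has the
moments
\begin{equation}
\label{mom}
\nu_k=\sum_{w=1}^ky^{k-w}\sum\frac{k!}{m_1!\cdots m_w!\,w!}\,
\mu_1^{m_1}\cdots\mu_w^{m_w},
\end{equation}
the inner sum being over integers $m_i\geq0$ with $\sum_im_i=k-w+1$ and
$\sum_iim_i=k$. If $\sum_k\mu_{2k}^{-1/2k}=+\infty$, in particular if
$H$ has bounded support, no other law has these moments.
\end{enumerate}

Yin's theorem and the complement to it found in \cite{SC} (Theorems~1
and~2 there) follow quickly. We include them for completeness; they are
not used in Section~\ref{sec:3}.

\head{Theorem 2.}
Let $(Y_{ij})_{i,j\geq1}$ be i.i.d. real or complex r.v.'s of variance
$1$, and let $Y_m=[Y_{ij}]_{m\times n}$, where $m/n\to y>0$ as
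$m\to+\infty$. Let $T_m$ be $m\times m$ nonnegative definite random
matrices, independent of the $Y_{ij}$'s, such that
$F^{T_m}\Rightarrow H$ almost surely for a nonrandom d.f.
$H$.\footnote{The moment hypotheses of \cite{Yin} imply this, by the
Fr\'echet--Shohat theorem.} Put $M_m=(1/n)Y_mY_m^*T_m$. Then
$F^{M_m}\Rightarrow F_{y,H}$ almost surely. If $H(0)=0$, the convergence
is almost surely uniform on $\RR$.

\section{Application to Signal Detection}
\label{sec:3}

\subsection{Model and Assumptions}

In the model of \cite[Section~3.2]{SC}, a snapshot has the form
$Bv+\sigma w$. The $p\times q$ matrix $B$ accounts for the array and for
the correlations between the sources, and $\sigma^2$ is the noise power.
The $q+p$ entries of $v$ and $w$ are independent copies of a
standardized r.v. $\xi$. For $n$ independent snapshots,
\begin{equation}
R=BB^*+\sigma^2I_p\qquad\text{and}\qquad
\widehat R=\frac1n[B\;\;\sigma I_p]\,VV^*[B\;\;\sigma I_p]^*,
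\end{equation}
where $V$ is a $(p+q)\times n$ matrix of independent copies of $\xi$.
This is compared with $\widehat R'=(1/n)YY^*R$, where $Y$ is $p\times n$
with i.i.d. standard complex Gaussian entries.

\subsection{General Analysis}

In \cite{SC}, the words ``close'' and ``with high probability'' in the
next theorem are not quantified. We prove a version which is uniform
over all signal configurations.

\head{Theorem 3.}
Let $F=F_{y,H}$, where $y=p/n$ and $H=F^R$.
\begin{enumerate}
\item If $\xi$ is standard complex Gaussian, the eigenvalues of
$\widehat R$ and those of $\widehat R'$ have the same joint law.
\item For every standardized $\xi$ and every $\varepsilon>0$, there is a
$p_0$, depending only on $\varepsilon$ and the law of $\xi$, with the
following property. For $p\geq p_0$ and arbitrary $n$, $q$, $B$, and
$\sigma$, with probability at least $1-\varepsilon$, both
$G=F^{\widehat R}$ and $G=F^{\widehat R'}$ satisfy
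\begin{equation}
\label{levy}
(\forall x\geq0)\quad
F\Big(\frac{x}{1+\varepsilon}\Big)-\varepsilon\leq G(x)\leq
F\big((1+\varepsilon)x\big)+\varepsilon
\end{equation}
and
\begin{equation}
\label{kolm}
\sup_{x\in\RR}|G(x)-F(x)|\leq(2+n/p)\,\varepsilon .
\end{equation}
\end{enumerate}

In the regime $p/n\to y>0$ of \cite{SC}, \eqref{kolm} gives the uniform
closeness on which the detection method relies. The spectrum of $R$ need
not converge or stay bounded. The splitting of the support of $F$,
studied in \cite[Proposition~2]{SC}, is a separate and deterministic
question, which we do not revisit.

\section{Conclusion}
\label{sec:4}

The approximation theorem of \cite{SC}, together with the limit theorem
on which it rested, has been derived from a single estimate in finite
dimension. Working with a determinant is what shortens the argument.
Since it is affine in each rank one summand, its conditional
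expectations can be computed exactly. The errors that remain are bounded
by positivity, so that the size of $R$ never enters.

\section{Appendix: Proofs}
\label{sec:5}

Independence within a column of $V$ is used only through the following
standard estimate.

\head{Lemma 1.}
Let $v$ be a vector of independent copies of a standardized r.v. $\xi$,
let $P$ be a nonrandom nonnegative definite matrix, let $b>0$, and put
$\tau=\EE(|\xi|^21_{\{|\xi|>b\}})$. Then
\[
\EE|v^*Pv-\tr P|\leq2\tau\tr P+(b+\sqrt2)\sqrt{\|P\|\tr P}.
\]

\head{Proof.}
The off-diagonal terms $2\,\mathrm{Re}(P_{ik}\bar v_iv_k)$, $i<k$, are
orthogonal, so their sum has second moment at most $2\tr P^2$. In the
diagonal part $\sum_iP_{ii}(|v_i|^2-1)$, split $|v_i|^2$ according to
whether $|v_i|\leq b$ or not, and center both pieces. The first sum has
variance at most $b^2\tr P^2$, and the second has mean absolute value at
most $2\tau\tr P$. Finally, $\tr P^2\leq\|P\|\tr P$.\hfill$\square$

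\head{Proof of Theorem 1.}
Fix $t>0$ and $b>0$. Let $v_1,\ldots,v_n$ be the columns of $V$, and put
\[
D_0=\sqrt{t/n}\,D,\qquad x_j=D_0v_j,\qquad
\Gamma=\EE x_jx_j^*=D_0D_0^*,\qquad
S=\sum_{j=1}^nx_jx_j^*=t\widehat R .
\]
Let $\gamma_1,\ldots,\gamma_p$ be the eigenvalues of $\Gamma$. For
$\kappa=p\,\ell_{p/n,F^R}(t)\in[0,n]$, equation \eqref{mp} reads
\begin{equation}
\label{kappa}
\kappa=\sum_{i=1}^ph_i(\kappa),\qquad\text{where}\quad
h_i(k)=\frac{\gamma_i(n-k)}{1+\gamma_i(n-k)}
\quad\text{is nonincreasing on }[0,n].
\end{equation}
Define
\[
U=\big|\tr S(I+S)^{-1}-\kappa\big|\qquad\text{and}\qquad
\Delta=\det(I+S).
\]
The left-hand side of \eqref{main} is $\EE U/p$, and $\Delta$ will serve
as a weight.

\step{Step 1: Expected determinants.}
For a polynomial $f(s)$, let $\Lambda_mf$ be the value of $(1+d/ds)^mf$
at $s=0$. Thus $\Lambda_ms^k=(m)_k:=m(m-1)\cdots(m-k+1)\geq0$, and
therefore $\Lambda_m(sf)=m\Lambda_{m-1}f$. For any $p\times p$ matrix
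$Q$, vector $x$, and scalar $c$,
\begin{equation}
\label{rank1}
\det(Q+cxx^*)=\det Q+c\,x^*(\adj Q)x .
\end{equation}
Since the derivative of $\det(Q+s\Gamma)$ is
$\tr(\Gamma\adj(Q+s\Gamma))$, it follows that
$\EE\det(Q+s\Gamma+x_jx_j^*)=(1+d/ds)\det(Q+s\Gamma)$. By iteration,
\begin{equation}
\label{edet}
\EE\det(Q+x_1x_1^*+\cdots+x_mx_m^*)=\Lambda_m\det(Q+s\Gamma).
\end{equation}
Write $\det(I+\theta M)=\sum_{k=0}^p\theta^ke_k(M)$, so that $e_k(M)$ is
the $k$-th elementary symmetric function of the eigenvalues of $M$.
Applying \eqref{edet} with $Q=I$ to the vectors $\sqrt\theta\,x_j$ and
comparing powers of $\theta$, we obtain
\begin{equation}
\label{ek}
\EE e_k(S)=(n)_k\,e_k(\Gamma).
\end{equation}

\step{Step 2: The weighted mean of $U$.}
The value and the derivative of $\det(I+\theta S)$ at $\theta=1$ are
$\Delta=\sum_ke_k(S)$ and $\Delta\tr S(I+S)^{-1}=\sum_kk\,e_k(S)$. As
$e_k(S)\geq0$, \eqref{ek} gives
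\[
\EE(\Delta U)\leq\sum_k|k-\kappa|\,(n)_k\,e_k(\Gamma)
=\EE\Delta\cdot\EE|K-\kappa| .
\]
Here $K$ is the size of a random set $J\subset\{1,\ldots,p\}$, drawn
with probability proportional to $(n)_{|J|}\prod_{i\in J}\gamma_i$. Let
$\beta_i$ be the indicator of $\{i\in J\}$ and let $K_i=K-\beta_i$.
Given $J\smallsetminus\{i\}$, the odds in favor of $i\in J$ are
$\gamma_i(n-K_i)$, so that $\EE(\beta_i\,|\,K_i)=h_i(K_i)$. By
\eqref{kappa}, $K-\kappa=\sum_i(\beta_i-h_i(\kappa))$. Hence
\begin{align*}
\EE(K-\kappa)^2
&=\sum_i\EE\big[(\beta_i-h_i(\kappa))(K_i-\kappa+\beta_i)\big]\\
&=\sum_i\EE\big[(h_i(K_i)-h_i(\kappa))(K_i-\kappa)\big]
+\sum_i\EE\big[(\beta_i-h_i(\kappa))\beta_i\big]\leq0+p,
\end{align*}
because each $h_i$ is nonincreasing. We conclude that
\begin{equation}
\label{weighted}
\EE(\Delta U)\leq\sqrt p\;\EE\Delta .
\end{equation}

\step{Step 3: Removal of the weight.}
Let $Z_j=\EE(\Delta\,|\,v_1,\ldots,v_j)$ for $0\leq j\leq n$. Fix
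$j\geq1$, and put $m=n-j+1$ and $Q=I+\sum_{i<j}x_ix_i^*$. By
\eqref{edet} and \eqref{rank1},
\begin{equation}
\label{zj}
Z_j=\Lambda_{m-1}\det(Q+s\Gamma)+v_j^*P_jv_j,\qquad\text{where}\quad
P_j=D_0^*\big(\Lambda_{m-1}\adj(Q+s\Gamma)\big)D_0
\end{equation}
and $\Lambda_{m-1}$ acts entrywise. The matrix $P_j$ depends only on
$v_1,\ldots,v_{j-1}$, so that
\begin{equation}
\label{incr}
Z_j-Z_{j-1}=v_j^*P_jv_j-\tr P_j .
\end{equation}
It is nonnegative definite: by \eqref{edet}, $u^*P_ju$ is the expected
increase of the determinant of a positive definite matrix when
$D_0uu^*D_0^*$ is added to it. We claim that
\begin{equation}
\label{two}
\EE\tr P_j\leq\frac pn\,\EE\Delta\qquad\text{and}\qquad
\|P_j\|\leq\frac{Z_{j-1}}{m}.
\end{equation}
Indeed, the mean of the first term of $Z_j$ in \eqref{zj} is the
expected determinant for $n-1$ samples. Therefore, by \eqref{ek},
\[
\EE\tr P_j=\sum_{k=0}^p\big((n)_k-(n-1)_k\big)e_k(\Gamma)
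=\sum_{k=0}^p\frac kn\,(n)_k\,e_k(\Gamma)\leq\frac pn\,\EE\Delta .
\]
Next, let $u$ be a unit vector and let $x=D_0u$. Since $Q$ is positive
definite and $\Gamma-xx^*=D_0(I-uu^*)D_0^*$ is nonnegative definite, the
polynomial
\[
\det\big(Q+s(\Gamma-xx^*)\big)
=\det(Q+s\Gamma)-s\,x^*\adj(Q+s\Gamma)\,x
\]
has nonnegative coefficients. Applying $\Lambda_m$ gives
$0\leq Z_{j-1}-m\,u^*P_ju$, and \eqref{two} is proved.

Now apply Lemma~1 to \eqref{incr}, conditionally on
$v_1,\ldots,v_{j-1}$. The Cauchy--Schwarz inequality, \eqref{two}, and
$\EE Z_{j-1}=\EE\Delta$ yield
\begin{equation}
\label{sum}
\sum_{j=1}^n\frac{\EE|Z_j-Z_{j-1}|}{\EE\Delta}
\leq\sum_{m=1}^n\Big(\frac{2\tau p}{n}
+(b+\sqrt2)\sqrt{\frac{p}{nm}}\,\Big)
\leq2\tau p+2(b+\sqrt2)\sqrt p .
\end{equation}

Let $U_j$ be defined as $U$ is, with $S-x_jx_j^*$ in place of $S$. The
matrix $(I+S-x_jx_j^*)^{-1}-(I+S)^{-1}$ has rank at most one and lies
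between $0$ and $I$. Thus deleting $x_j$ lowers $\tr S(I+S)^{-1}$ by an
amount in $[0,1]$, and $|U-U_j|\leq1$. Moreover, $U_j$ does not involve
$v_j$, so $\EE[(Z_j-Z_{j-1})U_j]=0$ by \eqref{incr}. Consequently,
\[
\EE\Delta\cdot\EE U
=\EE(\Delta U)-\sum_{j=1}^n\EE\big[(Z_j-Z_{j-1})(U-U_j)\big]
\leq\EE(\Delta U)+\sum_{j=1}^n\EE|Z_j-Z_{j-1}| .
\]
By \eqref{weighted} and \eqref{sum}, $\EE U\leq2\tau p+(2b+4)\sqrt p$,
which proves \eqref{main}.\hfill$\square$

\medskip
What remains is the routine passage from transforms to d.f.'s.

\head{Lemma 2.}
The linear span of $1$ and the functions $x\mapsto tx/(1+tx)$, $t>0$, is
dense in the space of continuous functions on $[0,+\infty]$. In
particular, $L_G$ determines $G$, and the pointwise convergence
$L_{G_k}\to L_G$ implies $G_k\Rightarrow G$.

\head{Proof.}
Put $g_t(x)=1/(1+tx)$. For $s\neq t$ we have
$g_sg_t=(sg_s-tg_t)/(s-t)$, and $g_sg_t\to g_t^2$ uniformly as $s\to t$.
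The closed span is thus an algebra which contains $1$ and separates
points, and the Stone--Weierstrass theorem applies.\hfill$\square$

\head{Proof of Proposition 1.}
(i) First note that
\begin{equation}
\label{cont}
y_k\to y\ \text{ and }\ H_k\Rightarrow H\qquad\text{imply}\qquad
\ell_{y_k,H_k}(t)\to\ell_{y,H}(t).
\end{equation}
Indeed, the monotone functions $L_{H_k}$ converge pointwise to the
continuous function $L_H$, hence locally uniformly, so every cluster
point of $\ell_{y_k,H_k}(t)$ solves \eqref{mp}. Now apply Theorem~1 with
a fixed $\xi$, with $n=\lceil p/y\rceil$, and with diagonal matrices
such that $F^R\Rightarrow H$ as $p\to+\infty$. By \eqref{cont}, the
transforms of the mean d.f.'s $\EE F^{\widehat R}$ tend to $\ell_{y,H}$.
A weak cluster point of these laws on the compact space $[0,+\infty]$
therefore has transform $\ell_{y,H}(t)$ for $t>0$. Its mass at $+\infty$
is at most $\ell_{y,H}(t)\leq L_H(t)$ for every $t>0$, hence zero.
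Uniqueness follows from Lemma~2.

(ii) We use the inequality by which atoms are excluded in \cite{SC},
where the argument is credited to \cite{Wac}. Since
$y(1-F(0))=yL_F(+\infty)\leq1$, the function
$\underline F=(1-y)1_{[0,+\infty[}+yF$ is a d.f. Its Stieltjes transform
$a(z)=\int(x-z)^{-1}d\underline F(x)$ satisfies $a(-1/t)=t(1-yL_F(t))$.
For $z<0$, \eqref{mp} thus becomes
\[
z=-\frac1{a(z)}+y\int\frac{x\,dH(x)}{1+x\,a(z)} .
\]
As $a$ maps $\CC\smallsetminus[0,+\infty[$ into
$\CC\smallsetminus\left]-\infty,0\right]$, this identity extends
analytically to the former domain. For $\Im z>0$ it gives
$|z|\leq(1+y)/\Im a(z)$, that is, $\Im a(z)\leq(1+y)/|z|$. The inversion
formula\footnote{At continuity points $x_1<x_2$,
$\underline F(x_2)-\underline F(x_1)=\lim_{\eta\downarrow0}\pi^{-1}
\int_{x_1}^{x_2}\Im a(x+\imath\eta)\,dx$.} gives (ii) at continuity
points, and then at all points by monotonicity.

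(iii) For any d.f. $G$ and $t>0$,
$L_G^{(k)}(t)=(-1)^{k-1}k!\int x^k(1+tx)^{-k-1}dG(x)$. By monotone
convergence, $L_G$ is smooth up to $0$ exactly when all moments of $G$
are finite, and its $k$-th Taylor coefficient is then $(-1)^{k-1}$ times
the $k$-th moment. By \eqref{mp}, $s(t)=t(1-yL_F(t))\in[0,t]$ satisfies
$s=t(1-yL_H(s))$. Near $0$ it is thus the inverse of the smooth map
$s\mapsto s/(1-yL_H(s))$, whose derivative at $0$ is $1$. Hence
$L_F=L_H\circ s$ is smooth up to $0$, and Lagrange's
formula\footnote{If formal series satisfy $s=t\phi(s)$ with
$\phi(0)\neq0$, then $[t^{k+1}]s=[u^k]\phi(u)^{k+1}/(k+1)$, where
$[u^k]$ extracts the coefficient of $u^k$.} applied to the Taylor series
gives
\[
\nu_k=\frac1{y(k+1)}\,[u^k]\Big(1+y\sum_{i\geq1}\mu_iu^i\Big)^{k+1}.
\]
The multinomial expansion, with $w$ the exponent of the term $1$, is
\eqref{mom}. Since $\mu_i\leq\mu_k^{i/k}$ for $i\leq k$, the coefficient
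above is at most $\mu_k[u^k](1+yu/(1-u))^{k+1}$. Evaluating this last
series at $u=1/2$ shows that $\nu_k\leq2^k(1+y)^{k+1}\mu_k/y$.
Carleman's condition therefore passes from $(\mu_k)$ to $(\nu_k)$, and
it guarantees uniqueness.\hfill$\square$

\head{Proof of Theorem 2.}
The matrix $M_m$ has the spectrum of
$(1/n)T_m^{1/2}Y_mY_m^*T_m^{1/2}$. Centering the $Y_{ij}$'s perturbs
this Hermitian matrix by rank at most $2$. By interlacing, $F^{M_m}$
moves by at most $2/m$, so we may assume $\EE Y_{11}=0$. Fix $t>0$ and
put $L_m=L_{F^{M_m}}(t)$. By Theorem~1 and \eqref{cont},
$\EE(L_m\,|\,T_m)\to\ell_{y,H}(t)$ almost surely. As seen in Step~3,
replacing one column of $Y_m$ changes $L_m$ by at most $1/m$. The
bounded differences inequality\footnote{If a function $f$ of $n$
independent arguments changes by at most $c$ when one of them is
replaced, then
$\PP(|f-\EE f|>\varepsilon)\leq2\exp(-2\varepsilon^2/(nc^2))$
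\cite{McD}.} gives
\[
\PP\big(|L_m-\EE(L_m\,|\,T_m)|>\varepsilon\big)
\leq2\exp(-2\varepsilon^2m^2/n),
\]
which is summable in $m$. Almost surely, then, $L_m\to\ell_{y,H}(t)$ for
all rational $t$, and for all $t$ by monotonicity. By Lemma~2,
$F^{M_m}\Rightarrow F=F_{y,H}$.

Suppose that $H(0)=0$. Letting $t\to+\infty$ in \eqref{mp} shows that
$L_F(+\infty)$ is either $1/y$ or $1$. Since $M_m$ has rank at most $n$,
we get $F(0)\leq\max\{0,1-1/y\}\leq\liminf F^{M_m}(0)$, while weak
convergence gives $\limsup F^{M_m}(0)\leq F(0)$. By Proposition~1(ii),
$F$ is continuous on $[0,+\infty]$. The monotone functions $F^{M_m}$
converge to it at every point of this interval, hence
uniformly.\hfill$\square$

\head{Proof of Theorem 3.}
The matrix $\widehat R'$ has the spectrum of $(1/n)R^{1/2}YY^*R^{1/2}$.

(i) Both $[B\;\;\sigma I_p]V$ and $R^{1/2}Y$ have independent, centered,
circular Gaussian columns with covariance $R$. They therefore have the
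same law.

(ii) Theorem~1 applies to $G=F^{\widehat R}$ with $D=[B\;\;\sigma I_p]$,
and to $G=F^{\widehat R'}$ with $D=R^{1/2}$. Let $\delta_p$ be the
larger of the two bounds. Then $\EE|L_G(t)-L_F(t)|\leq\delta_p$ for all
$t$, including $t=+\infty$ by dominated convergence. Given $k\geq1$,
choose $0=t_0\leq\cdots\leq t_k=+\infty$ such that
$L_F(t_i)-L_F(t_{i-1})\leq1/k$. By monotonicity,
\[
\rho:=\sup_{t>0}|L_G(t)-L_F(t)|
\leq\frac1k+\sum_{i=1}^k|L_G(t_i)-L_F(t_i)|,
\qquad\text{so that}\quad\EE\rho\leq\frac1k+k\delta_p .
\]
Let $\varphi\colon[0,+\infty]\to[0,1]$ be continuous, equal to $1$ on
$[0,1]$ and to $0$ on $[1+\varepsilon,+\infty]$. By Lemma~2,
$\varphi(u)$ is uniformly within $\varepsilon/4$ of a finite sum
$c_0+\sum_{i\geq1}c_is_iu/(1+s_iu)$. The constant
$C=\sum_{i\geq1}|c_i|$ depends only on $\varepsilon$, and
\[
(\forall x>0)\quad
\Big|\int\varphi(u/x)\,dG(u)-\int\varphi(u/x)\,dF(u)\Big|
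\leq\frac\varepsilon2+C\rho .
\]
Choose $k$, and then $p_0$, so that
$C(1/k+k\delta_p)\leq\varepsilon^2/4$ for $p\geq p_0$. By Markov's
inequality, with probability at least $1-\varepsilon$, we have
$C\rho\leq\varepsilon/2$ for both choices of $G$. On that event,
$G(x)\leq F((1+\varepsilon)x)+\varepsilon$ and
$F(x)\leq G((1+\varepsilon)x)+\varepsilon$ for all $x>0$, and for $x=0$
by right continuity. This is \eqref{levy}. By Proposition~1(ii), the two
values of $F$ in \eqref{levy} are within $(1+n/p)\varepsilon$ of $F(x)$,
and \eqref{kolm} follows.\hfill$\square$

\end{document}
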